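# Coinvariants of affine Springer sheaves: perversity in every characteristic and the intermediate extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouthier, Kazhdan and Varshavsky proved that derived coinvariants of affine Grothendieck–Springer sheaves are perverse, provided that the derived group is simply connected and the characteristic is zero or larger than twice the Coxeter number. We remove both hypotheses, determine which perverse sheaves on the torus may replace the local system, and extend the theorem to character sheaves with arbitrary cuspidal support. Apart from symplectic groups in characteristic two, we also determine when the coinvariants are intermediate extensions.

## Introduction

**0.1. The setting.** (a) Fix an algebraically closed field $k$ and a prime $\ell$ invertible in $k$. Let $G\supseteq B\supseteq T$ be a connected reductive group over $k$ with a Borel subgroup and a maximal torus. Write $R$ for the roots and $W$ for the Weyl group, and set $\Lambda=X_*(T)$ and $\widetilde W=\Lambda\rtimes W$. Let $I\subseteq\mathcal LG$ be the standard Iwahori subgroup, with projection $\mathrm{pr}:I\to T$.

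(b) Let $\mathfrak C_\bullet$ be the locus of bounded regular semisimple elements [BKV2, 2.3.2], intersected with the neutral component of $\mathcal LG$. The intersection changes nothing if $G^{\rm der}$ is simply connected. Put $I_\bullet=I\cap\mathfrak C_\bullet$ and consider
$$\mathfrak p:[I_\bullet/I]\longrightarrow\mathcal Y:=[\mathfrak C_\bullet/\mathcal LG].$$
Let $\mathcal Y_{\le0}\subseteq\mathcal Y$ be the open substack on which the discriminant is a unit.

(c) Perverse $t$-structures are normalized so that the dualizing sheaf $\omega$ of a smooth variety is perverse. For a perverse sheaf $\mathcal F$ on $T$, put $\mathcal S_{\mathcal F}=\mathfrak p_!\mathrm{pr}^!\mathcal F$. It carries an action of $\Lambda$, and of $\widetilde W$ if $\mathcal F$ is $W$-equivariant. For a representation $\tau$ of either group, of any dimension, $\mathcal S_{\mathcal F,\tau}$ denotes the derived coinvariants of $\tau\otimes\mathcal S_{\mathcal F}$. If $\mathcal F=\omega_T\otimes\mathcal E$ for a local system $\mathcal E$, we write $\mathcal S_{\mathcal E,\tau}$.

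**0.2. The theorem of Bouthier–Kazhdan–Varshavsky.** Let $h$ be the Coxeter number, and consider the hypothesis

> (H) $G^{\rm der}$ is simply connected, and $\operatorname{char}k$ is zero or greater than $2h$.

Under (H), the sheaves $\mathcal S_{\mathcal E,\tau}$ are perverse [BKV2, Theorem 3.2.1 and Corollary 3.2.5]. The proof depends on a theorem of Yun [Yun], obtained by global methods. It is noted in [BKV2, 3.2.2] that these sheaves need not be irreducible, nor intermediate extensions from $\mathcal Y_{\le0}$.

**0.3. Main results.** Unless stated otherwise, $G$ and $k$ are arbitrary.

**Theorem A.** *(a) The category $\mathcal D(\mathcal Y)$ has a perverse $t$-structure, defined in 2.3.1. Under (H) it is the one of [BKV2].*

*(b) For a perverse sheaf $\mathcal F$ on $T$, the following are equivalent:*

1. *$\mathcal S_{\mathcal F,\tau}$ is perverse for every representation $\tau$ of $\Lambda$;*
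2. *$\mathcal S_{\mathcal F,\tau}$ is perverse for the trivial representation of $\Lambda$;*
3. *for each connected component $Z$ of an intersection of kernels of roots, the $!$-restriction of $\mathcal F$ to $Z$ lies in ${}^p\mathcal D^{\ge0}(Z)$.*

*Every local system satisfies (3). If (3) holds and $\mathcal F$ is $W$-equivariant, then $\mathcal S_{\mathcal F,\tau}$ is also perverse for every representation $\tau$ of $\widetilde W$.*

Let $P_J$ run over the standard parahoric subgroups. Let $L_J$ be the reductive quotient of $P_J$, and $\sigma_J$ the corresponding face of the fundamental alcove. Write $\operatorname{Ind}_J:\mathcal D([L_J/L_J])\to\mathcal D(\mathcal Y)$ for parahoric induction.

**Theorem B.** *For each $J$, let $F_J$ be a direct sum of character sheaves on $L_J$. Suppose that the $F_J$ are compatible with parabolic restriction in the sense of 3.3.1. Then*
$$\cdots\to\bigoplus_{\dim\sigma_J=1}\operatorname{Ind}_JF_J\to\bigoplus_{\dim\sigma_J=0}\operatorname{Ind}_JF_J$$
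*is a complex of perverse sheaves which is exact except at its last term. In particular, the parahoric induction of any cuspidal datum of the generalized Springer correspondence has perverse derived coinvariants, for every representation of its relative affine Weyl group.*

For $\alpha\in R$, let $W_\alpha^{\rm aff}\subseteq\widetilde W$ be the infinite dihedral group generated by $s_\alpha$ and $\alpha^\vee$. A *sign vector* for a reflection group is a vector on which all its reflections act by $-1$.

**Theorem C.** *Assume that no root has zero differential. Let $\mathcal E\ne0$ be a local system on $T$.*

*(a) For a representation $\tau$ of $\Lambda$, the sheaf $\mathcal S_{\mathcal E,\tau}$ is the intermediate extension of its restriction to $\mathcal Y_{\le0}$ if and only if no coroot fixes a nonzero vector of $\tau$.*

*(b) If $\mathcal E$ is $W$-equivariant and $\tau$ is a representation of $\widetilde W$, the criterion is the following: for all $\alpha\in R$ and $t\in\ker\alpha$, the space $\tau\otimes\mathcal E_t$ has no nonzero sign vector for $W_\alpha^{\rm aff}$.*

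*(c) In (b), assume (H) and that $\mathcal E$ is irreducible as a local system. Then $\mathcal S_{\mathcal E,\tau}$ is irreducible if and only if $\tau$ is irreducible and the criterion holds.*

**0.4. Remarks.** (a) The assumption of Theorem C can fail only if $\operatorname{char}k=2$ and $G^{\rm der}$ has a simple factor $Sp_{2n}$, $n\ge1$. The criteria are necessary without it. Part (b) is false for $SL_2$ in characteristic two (Example 3.4.4). We do not determine the correct criterion for these exceptional groups, nor for the sheaves of Theorem B.

(b) Under (H), [BKV2] also proves that the coinvariants are constructible for finite-dimensional $\tau$, and its costalk bound is sharper than ours at some points. We neither use nor extend these two statements.

**0.5. Related work.** The sheaf theory comes from [BKV1]. Nissan and Varshavsky [NV] carried the perversity of the affine Springer sheaf over to Witt vectors, for $p>2h$. Lusztig [Lu3] introduced the action of the affine Weyl group.

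The complex in Theorem B is modeled on the resolutions of Schneider and Stuhler [SS]. Colimits of categories of character sheaves over the faces of an alcove appear in [Li, LNY].

He, Heleodoro and Zhu [HHZ, Theorem 1.2] recently constructed a $t$-structure on the subcategory generated by parahoric inductions of character sheaves, and classified its simple objects. Our results concern the geometric $t$-structure on the ambient category. In its heart, an irreducible representation may give a reducible sheaf.

**0.6. Outline of proofs.** (a) Let $x\in I_\bullet$ and $t=\mathrm{pr}(x)$. Let $\delta(x)$ be the dimension of the affine Springer fiber, and $r_t$ the semisimple rank of $Z_G(t)^\circ$. A dimension count on the affine Steinberg variety (compare [St, FKV]) gives
$$\operatorname{codim}x\ge\delta(x)+r_t.$$

(b) By Jordan decomposition, the homology of the fiber is induced from an affine Weyl group of rank $r_t$. (Descent of this kind is used in [BV, Appendix B].) So the costalk of $\mathcal S_{\mathcal E,\tau}$ at $x$ lies in degrees $\ge-2\delta(x)-r_t$. By (a), this is enough for perversity. Yun's theorem is not needed, and neither is a formula for $\delta$.

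(c) For Theorem B, induction of modules is replaced by a cellular argument on an alcove of $Z_G(t)^\circ$. For Theorem C we study the points at which the inequality in (a) is an equality.

**0.7. Plan of the paper.** Section 1 contains preliminaries. Section 2 treats the geometry of $\mathfrak p$ and constructs the $t$-structure. Section 3 proves the remaining assertions.

## 1. Preliminaries

### 1.1. Costalks and perverse $t$-structures

**1.1.1. Conventions.** We use the categories $\mathcal D(-)$ of ind-constructible $\overline{\mathbb Q}_\ell$-sheaves from [BKV1]. The notation $K|_Z$ always means $!$-pullback, and "fp" means finitely presented. We use the following facts.

- For an ind-fp-proper map $f$, the functor $f^!$ has a left adjoint $f_!$ satisfying base change [BKV1, Proposition 5.3.7].
- For an fp-locally closed embedding $\eta$, the functor $\eta_*$ commutes with $!$-pullback. On placid stacks one also has $\eta^*$, $\eta_!$ and the usual gluing triangles [BKV1, §§5.4–5.5].
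- Placid stacks have a perverse $t$-structure which is compatible with filtered colimits and can be checked on a smooth covering. Smooth $!$-pullback is $t$-exact. On an equidimensional variety it is the classical $t$-structure shifted by the dimension [BKV2, 1.3.1–1.3.2].

"Bounded below" refers to this $t$-structure.

**1.1.2. Costalks.** A *point* is a point with values in an algebraically closed extension $k'$ of $k$, which we enlarge when necessary. For a constructible complex $K$ on a variety, let $K_x^!$ be the linear dual of the stalk $(\mathbb DK)_x$. This commutes with $!$-pullback. So each point of a stack gives a colimit-preserving functor $K\mapsto K_x^!$ to complexes of vector spaces. Proper base change holds for these functors, by duality.

**1.1.3. Cylinders.** A *cylinder* is a scheme $X=\lim X_n$, where the $X_n$ are of finite type and the transition maps are smooth and affine, with irreducible geometric fibers of constant dimension. Then $\mathcal D(X)$ is the ind-completion of $\operatorname{colim}\mathcal D_c(X_n)$, compatibly with $t$-structures.

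Suppose that the $X_n$ are smooth. For a point $x$ with images $x_n$, put $\operatorname{codim}x=\sup_n\operatorname{codim}\overline{\{x_n\}}$. This does not depend on the presentation. The points of finite codimension are the generic points of irreducible fp-closed subschemes.

**Lemma 1.1.4.** *(a) Let $X$ be a smooth cylinder. Then $K\in{}^p\mathcal D^{\ge a}(X)$ if and only if $K$ is bounded below and $K_x^!\in D^{\ge a-\operatorname{codim}x}$ for all points $x$ of finite codimension.*

*(b) Let $g:X'\to X$ be an fp-morphism to a cylinder. Then $g^!$ and $g_*$ preserve boundedness below. If $g$ is surjective and $g^!K$ is bounded below, then so is $K$.*

*Proof.* (a) For constructible complexes this is the support condition on $\mathbb DK$. The "only if" part follows by taking filtered colimits.

Conversely, suppose that $K\in{}^p\mathcal D^{\ge b}$ and ${}^pH^bK\ne0$ for some $b<a$. Smooth pullback with connected fibers preserves simple perverse sheaves, so constructible perverse sheaves on $X$ have finite length. Hence ${}^pH^bK$ has a simple constructible subobject $P$. Let $x$ be the generic point of its support.

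By the "only if" part, the functor $H^{-\operatorname{codim}x}((-)_x^!)$ is left exact on perverse sheaves, and it takes ${}^pH^bK$ to $H^{b-\operatorname{codim}x}(K_x^!)$. It is nonzero on $P$, which contradicts the costalk condition.

(b) The map $g$ comes from a finite level. The usual bounds on the perverse amplitudes of $g^!$ and $g_*$ are the same at all higher levels, which gives the first assertion.

If $g$ is surjective, choose a finite stratification of $X$ such that each stratum $Z$ has a finite flat cover $c:Z'\to Z$ factoring through $X'$. Then $K|_Z$ is a retract of $c_*(K|_{Z'})$. The object $K$ is a finite extension of the $*$-pushforwards of the $K|_Z$. ∎

### 1.2. Finite-dimensional Springer theory

Let $L$ be a connected reductive group with maximal torus $T$, Borel subgroup $B_L$ and Weyl group $W_L$.

**1.2.1. Stalk estimates.** Let $g\in L$ be a point whose semisimple part is conjugate to $t\in T$. Let $\mathcal B_g$ be its Springer fiber, and put $e(g)=\dim\mathcal B_g$. Each fiber of $L\to T/W_L$ consists of finitely many classes, and $\dim Z_L(g)=2e(g)+\dim T$ (see [Hum]). So a generic conjugate of $g$ has codimension $2e(g)+\operatorname{codim}t$.

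Therefore a constructible perverse sheaf $F$ on $[L/L]$, viewed on $L$, satisfies
$$F_g^!\in D^{\ge-2e(g)-\operatorname{codim}t},\qquad F_g\in D^{\le2e(g)+\operatorname{codim}t-2\dim L}.\tag{1.1}$$

**1.2.2. Moderate sheaves.** Call a perverse sheaf on $[L/L]$ *moderate* if it is a filtered colimit of constructible perverse sheaves $F$ such that
$$F_g^!\in D^{\ge-2e(g)-\operatorname{rk}L^{\rm der}}\quad\text{for all points }g.\tag{1.2}$$
Suppose that $F$ is equivariant under translation by $Z(L)^\circ$, up to a rank one local system. Applying (1.1) to $zg$, with $z\in Z(L)^\circ$ generic, gives (1.2). In particular, direct sums of character sheaves are moderate.

**1.2.3. The Springer action.** The pushforward of $\omega$ along $[B_L/B_L]\to[L/L]\times T$ is the intersection complex of the image, so it is $W_L$-equivariant. It is the kernel of parabolic induction from $T$. This gives isomorphisms $\operatorname{Ind}\mathcal F\simeq\operatorname{Ind}(w_!\mathcal F)$ for $w\in W_L$, compatible with products and with induction in stages.

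We use three standard properties of the resulting action on $H_*(\mathcal B_g)$.

(a) For regular semisimple $g$, it is the action by deck transformations. If the semisimple part of $g$ is central, the action on $H_0$ is trivial.

(b) For central $g$, the action on the $T$-equivariant homology of the flag variety permutes the classes of the fixed points by right multiplication.

(c) The sign character occurs in $H_*(\mathcal B_g)$ only if $g$ is semisimple.

To see (c), write $g=tu$ and $M=Z_L(t)^\circ$. Near $g$, the map $[M/M]\to[L/L]$ is étale, and the Grothendieck–Springer resolution pulls back to copies of that of $M$ indexed by $W_L/W_M$. So the representation is induced from the homology of the Springer fiber of $u$ in $M$. The sign summand of the Springer sheaf of $M$ is supported at $u=1$.

### 1.3. A lemma on affine Weyl groups

**Lemma 1.3.1.** *Let $\Gamma$ be the affine Weyl group of a reduced root system $\Phi$ of rank $r$, and let $N$ be a representation of $\Gamma$.*

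*(a) One has $H_p(\Gamma,N)=0$ for $p>r$, and $H_r(\Gamma,N)$ is the space of sign vectors in $N$.*

*(b) Suppose that $0<\dim N<\infty$, and that $N$ has no nonzero sign vector for any $W_\alpha^{\rm aff}$, $\alpha\in\Phi$. Then the stabilizer of some special point fixes a nonzero vector of $N$.*

*Proof.* (a) The cellular chain complex of the apartment is a projective resolution of the trivial module, of length $r$. It identifies $H_r$ with the kernel of $N\to\bigoplus_sN_{\langle s\rangle}$, where $s$ runs over the simple affine reflections.

(b) Let $P^\vee$ be the coweight lattice, and let $N'$ be the induction of $N$ to $P^\vee\rtimes W(\Phi)$. Since $P^\vee$ normalizes each $W_\alpha^{\rm aff}$, the hypothesis also holds for $N'$.

Choose a nonzero eigenspace $N'_\chi$ of $P^\vee$. By Steinberg's connectedness theorem for the simply connected dual group [Hum, §2.11], the stabilizer of $\chi$ in $W(\Phi)$ is generated by the $s_\alpha$ with $\chi(\alpha^\vee)=1$. By hypothesis, none of these has eigenvalue $-1$ on $N'_\chi$. So the stabilizer acts trivially on $N'_\chi$.

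Averaging a nonzero vector of $N'_\chi$ therefore gives a nonzero $W(\Phi)$-invariant in $N'$. As a $\Gamma$-module, $N'$ is a sum of conjugates of $N$ by elements of $P^\vee$. The assertion follows. ∎

## 2. Geometry of the affine Grothendieck–Springer fibration

### 2.1. Dimensions of fibers

**2.1.1. Notation.** (a) Write $\widetilde W=W^{\rm aff}\rtimes\Omega$, and let $\widetilde S$ be the set of simple affine reflections. The letter $J$ always denotes a subset of $\widetilde S$ generating a finite group $W_J$. The face $\sigma_J$ has codimension $|J|$ in the reduced apartment $\mathcal A$. The group $L_J=P_J/P_J^+$ has maximal torus $T$ and semisimple rank $|J|$.

(b) Let $\varpi$ be the loop parameter and $\mathfrak D=\prod_{\alpha\in R}(1-\alpha)$ the discriminant. The subscript $\le m$ denotes the open locus $\operatorname{val}\mathfrak D\le m$. The $P_{J,\le m}$ are smooth cylinders, and their union is denoted by $P_{J,\bullet}$.

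(c) Let $\mathrm{Fl}_{J,x}$ be the reduced fixed locus of $x$ in $\mathrm{Fl}_J=\mathcal LG/P_J$. We omit $J$ when it is empty, and put $\delta(x)=\dim\mathrm{Fl}_x$. The *reduction* of $x$ at $gP_J\in\mathrm{Fl}_{J,x}$ is the image of $g^{-1}xg$ in $[L_J/L_J]$. The fibers of $\mathrm{Fl}_x\to\mathrm{Fl}_{J,x}$ are the Springer fibers of the reductions.

The next lemma is a uniform version of finiteness results of [KL]. The estimate in its proof is of the kind found in [MeS, §4].

**Lemma 2.1.2.** *On $I_{\le m}$, the function $\delta$ is bounded and is pulled back from an upper semicontinuous function on a finite-dimensional quotient of $I$.*

*Proof.* Let $x\in I_{\le m}(k')$ and $F=k'((\varpi))$. Let $S$ be the connected centralizer of $x$, and $F'/F$ its splitting field. The Galois group $\Gamma$ acts on $X_*(S)$ through a subgroup of $W$. Embed the extended building of $G$ over $F$ isometrically in the one over $F'$, and let $\mathcal A'$ be the apartment of $S$. The element $x$ fixes $\mathcal A'$ pointwise, and $0\le\operatorname{val}(1-\alpha(x))\le m$ for every root $\alpha$ of $S$.

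Let $N$ be the unipotent radical of a Borel subgroup over $F'$ containing $S$. Write a point $y$ fixed by $x$ as $na$, with $a\in\mathcal A'$ and $n=\prod u_\alpha(c_\alpha)\in N(F')$. Then $n^{-1}xnx^{-1}$ fixes $a$. Its $\alpha$-coordinate is $(\alpha(x)-1)c_\alpha$ plus monomials of weight $\alpha$ and degree at least two in the $c_\beta$, with integral coefficients. Induction on height gives
$$\operatorname{val}c_\alpha+\alpha(a)\ge-m(2\operatorname{ht}\alpha-1).$$
Hence $n$ fixes $a+2m\rho^\vee$, and $d(y,a)\le d_1:=4m|\rho^\vee|$.

Choose a point $y_0$ fixed by $I$, and map $\mathrm{Fl}(k')$ to the building by $gI\mapsto gy_0$. Let $C\subseteq\mathrm{Fl}_x$ be an irreducible projective subvariety. The retraction $na\mapsto a$ takes finitely many values on $C$. So some Zariski dense subset of $C$ has diameter at most $2d_1$.

The nearest point of $\mathcal A'$ to a $\Gamma$-fixed point is $\Gamma$-fixed. Thus $y_0$ and all points of $C$ lie within $d_1$ of $\mathcal A'^{\Gamma}$. The elements $\lambda(\varpi)\in S(F)$, for $\lambda\in X_*(S)^\Gamma$, act on $\mathcal A'^\Gamma$ as a lattice of translations. Its covering radius is at most a constant $d_2$ depending only on $G$.

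After translation by such an element, a dense subset of $C$ lies within $4d_1+d_2$ of $y_0$. So the translate of $C$ lies in a finite union $X_m$ of Schubert varieties which is independent of $x$ and $k'$. Therefore $\delta(x)=\dim(\mathrm{Fl}_x\cap X_m)$. The lemma follows, because $X_m$ is projective and $I$ acts on it through a finite-dimensional quotient. ∎

For a point $t\in T$, put $R_t=\{\alpha\in R:\alpha(t)=1\}$, and let $r_t$ be its rank. Clearly $r_t\le\operatorname{codim}t$. A point $x\in I$ lies in $I_{\le0}$ exactly when $r_{\mathrm{pr}(x)}=0$.

**Lemma 2.1.3.** *Let $x\in I_\bullet$ have finite codimension, and put $t=\mathrm{pr}(x)$. Let $C\subseteq\mathrm{Fl}_x$ be an irreducible subvariety of dimension $\delta(x)$. There exist $z\in\widetilde W$ and a representative $g$ of the generic point of $C$ such that $x'=g^{-1}xg$ is a point of $I\cap z^{-1}Iz$ of codimension at most $\operatorname{codim}x-\delta(x)$, with $\mathrm{pr}(x')=z^{-1}(t)$. In particular,*
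$$\operatorname{codim}x\ \ge\ \delta(x)+\operatorname{codim}t\ \ge\ \delta(x)+r_t.\tag{2.1}$$

*Proof.* Let $IzI/I$ be the Schubert cell containing the generic point of $C$. Parametrize it by $u\mapsto uzI$, where $u$ runs over a product $U_z\subseteq I$ of $l(z)$ affine root subgroups. The map $(x_1,u)\mapsto(u^{-1}x_1u,u)$ gives an isomorphism
$$\{(x_1,u)\in I\times U_z:x_1uzI=uzI\}\simeq(I\cap zIz^{-1})\times U_z.$$

Divide by any sufficiently deep normal congruence subgroup of $I$. The result is a smooth variety of the same dimension as the quotient of $I$. So the pair formed by $x$ and the generic point of $C$ has codimension at most $\operatorname{codim}x-\delta(x)$ in it. The same bound holds for its projection to $I\cap zIz^{-1}$, and we take $g=uz$. Projecting further to $T$ gives (2.1). ∎

### 2.2. Jordan decomposition

**2.2.1. Decomposition of the fibers.** Let $x\in I_\bullet$, and put $t=\mathrm{pr}(x)$ and $H=Z_G(t)^\circ$. Let $W_t^{\rm aff}\subseteq W^{\rm aff}$ be the affine Weyl group of $R_t$. Its hyperplanes cut $\mathcal A$ into *$H$-facets*.

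(a) The element $x$ has a Jordan decomposition in the pro-algebraic group $I$. In each finite-dimensional quotient, which is connected and solvable, its semisimple part is conjugate to $t$. The conjugating elements can be chosen compatibly, since the centralizers of $t$ surject onto one another.

So in describing $\mathrm{Fl}_{J,x}$ we may conjugate by an element of $I$ and assume that the semisimple part is $t$. Codimensions will always refer to the original point $x$.

(b) Every closed subgroup of $I$ containing $x$ now contains $t$. Hence $\mathrm{Fl}_{J,x}\subseteq\mathrm{Fl}_J^t$. Affine root coordinates show that the fixed locus of $t$ in $IwP_J/P_J$ is $(I\cap\mathcal LH)wP_J/P_J$. By the Bruhat decomposition for $H$,
$$\mathrm{Fl}_J^t=\coprod_{w\in W_t^{\rm aff}\backslash\widetilde W/W_J}(\mathcal LH)^\circ wP_J/P_J.$$
The stabilizer of $wP_J$ in $(\mathcal LH)^\circ$ is the parahoric subgroup of the $H$-facet containing $w\sigma_J$. The orbits are therefore ind-proper, and so they are open and closed in $\mathrm{Fl}_J^t$.

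(c) Let $Y_{w,J}$ be the intersection of $\mathrm{Fl}_{J,x}$ with the orbit of $wP_J$, and put $Y_w=Y_{w,\emptyset}$. These open and closed pieces have the following properties.

1. The preimage of $Y_{w,J}$ in $\mathrm{Fl}_x$ is $\bigcup_{u\in W_J}Y_{wu}$. The piece $Y_1$ contains the base point.
2. At each point of $Y_{w,J}$, the reduction of $x$ has semisimple part conjugate to $w^{-1}(t)$.
3. If $J\subseteq J'$, and $w\sigma_J$ and $w\sigma_{J'}$ lie in the same $H$-facet, then $Y_{w,J}\to Y_{w,J'}$ is a universal homeomorphism.

Properties (1) and (3) follow from (b). Property (2) holds because $\mathcal LH$ centralizes $t$ and homomorphisms preserve Jordan decompositions.

The next lemma is needed only for Theorem C.

**Lemma 2.2.2.** *Assume that no root has zero differential. In Lemma 2.1.3, suppose that $\operatorname{codim}x=\delta(x)+r_t$, and put $t'=\mathrm{pr}(x')$. Suppose that, for some $J$, the image of $x'$ in $L_J$ is semisimple and every root in $R_{t'}$ is a root of $L_J$. Then $x$ is conjugate to an element of the arc group $\mathcal L^+T$.*

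*Proof.* Write $I\cap z^{-1}Iz=T\ltimes D$ with $D$ pro-unipotent. Let $T'$ be the component of $\bigcap_{\alpha\in R_{t'}}\ker\alpha$ containing $t'$. Then $T'D$ is irreducible of codimension $r_t$, and it contains the point $x'$ of codimension at most $r_t$. So $x'$ is its generic point. In particular, $x'$ is generic in $t'D$ over the algebraic closure of $k(t')$.

An element of $t'D$ has semisimple image in $L_J$ exactly when this image lies in the closed conjugacy class of $t'$. This holds at $x'$, hence on all of $t'D$. Putting $H'=Z_G(t')^\circ$, we conclude that $D\cap\mathcal LH'\subseteq P_J^+$.

By the assumption on $R_{t'}$, the group $P_J^+\cap\mathcal LH'$ is the first congruence subgroup of a hyperspecial subgroup of $\mathcal LH'$ containing $\mathcal L^+T$. By Jordan decomposition in $TD$, the element $x'$ is conjugate to $t'd$ with $d\in D\cap\mathcal LH'$. Let $X\in\operatorname{Lie}H'$ be the first-order term of $d$.

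On $\operatorname{Lie}H'$ we have $\operatorname{Ad}d=1+\varpi\operatorname{ad}X+O(\varpi^2)$. Thus $\operatorname{val}\mathfrak D(t'd)\ge|R_{t'}|$. Equality holds exactly when $X$ is conjugate to an element of $\operatorname{Lie}T$ on which no $d\alpha$, $\alpha\in R_{t'}$, vanishes.

The group $D$ contains the first congruence subgroup of $\mathcal L^+T$. As all $d\alpha$ are nonzero, $\operatorname{val}\mathfrak D$ takes the value $|R_{t'}|$ somewhere on $t'D$. By genericity, $\operatorname{val}\mathfrak D(x')\le|R_{t'}|$, so equality holds for $d$.

We may therefore assume that $X\in\operatorname{Lie}T$ and that $\operatorname{ad}X$ is invertible on $\operatorname{Lie}H'/\operatorname{Lie}T$. Successive approximation in the congruence filtration now conjugates $d$ into $\mathcal L^+T$. ∎

### 2.3. The perverse $t$-structure

**2.3.1. Definition.** Let ${}^p\mathcal D^{\ge0}(\mathcal Y)$ consist of the objects $K$ such that each $K|_{I_{\le m}}$ is bounded below and
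$$K_x^!\in D^{\ge-\operatorname{codim}x-\delta(x)}\tag{2.2}$$
for every point $x\in I_\bullet$ of finite codimension.

The following is Theorem A(a).

**Proposition 2.3.2.** *This defines a $t$-structure on $\mathcal D(\mathcal Y)$, compatible with filtered colimits. Under (H), it is the $t$-structure of [BKV2, 3.1.1].*

*Proof.* By Lemma 2.1.2, each locus $\{\operatorname{val}\mathfrak D=m\}\subseteq I$ has a finite stratification by smooth irreducible conjugation-stable cylinders $Z$ on which $\delta$ is a constant $\delta_Z$. By Lemma 1.1.4, our condition is equivalent to
$$K|_{[Z/I]}\in{}^p\mathcal D^{\ge-\operatorname{codim}Z-\delta_Z}([Z/I])\quad\text{for all }Z.\tag{2.3}$$
These restriction functors preserve colimits and have left adjoints. Hence (2.3) is stable under filtered colimits, and it is a condition of right orthogonality to a set of objects. The $t$-structure exists by [Lur, Propositions 1.4.4.11 and 1.4.4.13].

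Now assume (H). In the notation of [BKV2], their condition is that $K|_{T_{w,\mathbf r}}\in{}^p\mathcal D^{\ge-b_{w,\mathbf r}-\delta_{w,\mathbf r}}$ for all $(w,\mathbf r)$. Here $T_{w,\mathbf r}$ is a finite étale cover of a smooth stratum of codimension $b_{w,\mathbf r}$ in $\mathcal L^+(T/W)$, over which $\delta=\delta_{w,\mathbf r}$.

By [BKV2, 2.3.4–2.3.5], there is a smooth covering $X_{w,\mathbf r}$ of the corresponding stratum of $[I_\bullet/I]$ which is open, surjective and locally fp over $T_{w,\mathbf r}$. Replace it by a sufficiently large quasi-compact open subscheme. Lemma 1.1.4(b) then shows that $K$ is bounded below on all $T_{w,\mathbf r}$ if and only if it is bounded below on all $I_{\le m}$.

Points with the same image $a\in\mathcal L^+(T/W)$ are conjugate [BKV2, 2.3.4(a)]. By Lemma 1.1.4(a), what remains of their condition is that the costalks above $a$ lie in $D^{\ge-\operatorname{codim}a-\delta}$.

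The map $I\to\mathcal L^+(T/W)$ is flat at every finite level [BKV2, Theorem 2.1.3], and it is surjective onto each stratum. So the least codimension of a point of $I$ above $a$ is $\operatorname{codim}a$. Their condition is thus equivalent to (2.2). ∎

## 3. Application to coinvariants

### 3.1. Parahoric induction and the $\widetilde W$-action

**3.1.1. Parahoric induction.** (a) The functor $\operatorname{Ind}_J$ is $!$-pullback from $[L_J/L_J]$ to $[P_{J,\bullet}/P_J]$, followed by pushforward along the ind-fp-proper map to $\mathcal Y$.

For a closed subset $Y\subseteq\mathrm{Fl}_{J,x}$, let $H_q(Y,F)$ be the colimit of $H^{-q}(Y',F|_{Y'})$ over projective subvarieties $Y'\subseteq Y$. Here $F$ is pulled back by the reduction map. Base change gives
$$H^{-q}((\operatorname{Ind}_JF)_x^!)=H_q(\mathrm{Fl}_{J,x},F).$$

(b) Suppose that $F$ is constructible and that $F_g^!\in D^{\ge-2e(g)-a}$ for all reductions $g$ of $x$. Then
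$$H_q(Y,F)=0\quad\text{for }q>2\delta(x)+a.\tag{3.1}$$
Indeed, the locus in $Y'$ where $e(g)=e$ has dimension at most $\delta(x)-e$. On it, the dual of $F|_{Y'}$ has stalks in degrees at most $2e+a$. So the compactly supported cohomology of this dual lies in degrees at most $2\delta(x)+a$.

**Proposition 3.1.2.** *The functor $\operatorname{Ind}_J$ takes constructible perverse sheaves, and hence their filtered colimits, to perverse sheaves.*

*Proof.* Let $F$ be constructible and perverse.

*Step 1: the lower bound.* By (1.1) and 2.2.1(c)(2), we may apply (3.1) with $a=\operatorname{codim}t$. Together with (2.1), this gives (2.2).

On $I_{\le m}$, the object $\operatorname{Ind}_JF$ is a filtered colimit of constructible complexes, obtained by restricting to finite unions of Schubert varieties. Their costalks are uniformly bounded below, by (3.1) and Lemma 2.1.2. By Lemma 1.1.4(a), the colimit is bounded below. Thus $\operatorname{Ind}_JF\in{}^p\mathcal D^{\ge0}(\mathcal Y)$.

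*Step 2: points of $P_J$.* Let $y\in P_{J,\bullet}$ be a point of finite codimension, with image $\bar y\in L_J$. At each finite level, $P_J\times^II\to P_J$ is a surjection between smooth varieties of equal dimension, and its fiber over $y$ is $\mathcal B_{\bar y}$. Locally over $P_J/I$, its source is a product with $I$. Taking a generic point of this fiber, we find a conjugate $x\in I$ of $y$ with
$$\operatorname{codim}x\le\operatorname{codim}y-e(\bar y).\tag{3.2}$$
The same surjection shows that $\delta$ is constructible on $P_{J,\le m}$. By Lemma 1.1.4(b), it also shows that objects of ${}^p\mathcal D^{\ge1}(\mathcal Y)$ are bounded below there.

*Step 3: the upper bound.* Let $K\in{}^p\mathcal D^{\ge1}(\mathcal Y)$. Stratify $P_{J,\le m}$ by finitely many smooth irreducible conjugation-stable cylinders. We require that $\delta$ and $e=e(\bar y)$ be constant on each stratum, and that the $*$-pullback of $F$ have lisse cohomology on it.

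Let $\eta:Z\to P_J$ be a stratum of codimension $b$. By (3.2) and Lemma 1.1.4(a),
$$K|_Z\in{}^p\mathcal D^{\ge1-b+e-\delta}(Z).$$
Apply Step 2 to the generic point of $Z$, and put $t=\mathrm{pr}(x)$. The stalk estimate in (1.1) gives
$$\eta^*(F|_{P_J})\in{}^p\mathcal D^{\le2e+\operatorname{codim}t-2b}(Z).$$
By (2.1) and (3.2), we have $\delta+\operatorname{codim}t\le b-e$. This is equivalent to
$$2e+\operatorname{codim}t-2b<1-b+e-\delta.$$

Hence the space of maps between these two objects on $[Z/P_J]$ is contractible. Glue over the strata, pass to the limit over $m$, and use adjunction. We get $\operatorname{Hom}(\operatorname{Ind}_JF,K)=0$, as required. ∎

**3.1.3. The action.** By Proposition 3.1.2, $\mathcal S_{\mathcal F}$ is perverse for every perverse sheaf $\mathcal F$ on $T$. We recall Lusztig's construction [Lu3].

Induction in stages and 1.2.3 give isomorphisms $\mathcal S_{\mathcal F}\simeq\mathcal S_{w_!\mathcal F}$ for $w\in W_J$. Conjugation by the normalizer of $I$ gives them for $w\in\Omega$. They satisfy the relations of $\widetilde W$, since every Coxeter relation takes place in some $W_J$ and the construction is compatible with $\Omega$. The objects lie in the heart, so no higher coherence is needed.

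Under (H), this is the action used in [BKV2]; see the proof of their Proposition 3.1.7 and their Remark 3.1.8.

**Lemma 3.1.4.** *In the notation of 2.2.1, an element $u\in\widetilde W$ takes $H_*(Y_w)$ onto $H_*(Y_{wu^{-1}})$.*

*Proof.* For $u\in\Omega$, the action is right translation by $u^{-1}$. Let $u=s\in\widetilde S$. Then $s$ preserves the homology of $Y_w\cup Y_{ws}$, which is the preimage of $Y_{w,\{s\}}$.

If the roots of $L_{\{s\}}$ are trivial on $w^{-1}(t)$, then $wsw^{-1}\in W_t^{\rm aff}$ and $Y_w=Y_{ws}$. Otherwise, all reductions along $Y_{w,\{s\}}$ are regular semisimple. In that case $Y_w$ and $Y_{ws}$ are the two sheets of a double cover, and $s$ interchanges them by 1.2.3(a). ∎

### 3.2. Perversity of coinvariants

**3.2.1. Equivariant sheaves on $T$.** Let $\mathcal N$ be a $\widetilde W$-equivariant perverse sheaf on $T$, where $\Lambda$ acts trivially on $T$. Write $\mathcal S(\mathcal N)$ for the derived $\widetilde W$-coinvariants of $\mathcal S_{\mathcal N}$. Then $\mathcal S_{\mathcal F,\tau}=\mathcal S(\mathcal N)$, where
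$$\mathcal N=\tau\otimes\mathcal F\qquad\text{or}\qquad\mathcal N=\operatorname{ind}_\Lambda^{\widetilde W}(\tau\otimes\mathcal F)=\bigoplus_{w\in W}w_!(\tau\otimes\mathcal F),\tag{3.3}$$
according as $\tau$ is a representation of $\widetilde W$ or of $\Lambda$.

**Proposition 3.2.2.** *Let $x\in I_\bullet$, $t=\mathrm{pr}(x)$ and $\delta=\delta(x)$. Suppose that $\mathcal N_t^!\in D^{\ge-j}$. Then $\mathcal S(\mathcal N)_x^!\in D^{\ge-2\delta-r_t-j}$. Its cohomology in degree $-2\delta-r_t-j$ is the space of sign vectors for $W_t^{\rm aff}$ in*
$$H^{-j}(\mathcal N_t^!)\otimes H_{2\delta}(Y_1).$$

*Proof.* The map $Y_w\to T$ is constant, with value $w^{-1}(t)$. So the cohomology of $(\mathcal S_{\mathcal N})_x^!$ is
$$\bigoplus_{w\in W_t^{\rm aff}\backslash\widetilde W}H^*(\mathcal N^!_{w^{-1}(t)})\otimes H_*(Y_w).$$
The action is diagonal, because it comes from the equivariance of the kernel in 1.2.3. By Lemma 3.1.4, this representation is induced from the $W_t^{\rm aff}$-module $H^*(\mathcal N_t^!)\otimes H_*(Y_1)$.

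Costalks commute with coinvariants. Now apply the spectral sequence for group homology, Shapiro's lemma and Lemma 1.3.1(a). ∎

**Lemma 3.2.3.** *Let $t\in T$ be a point, and let $x$ be the generic point of $\mathrm{pr}^{-1}(t)$. Then $x\in I_\bullet$, $\operatorname{codim}x=\operatorname{codim}t$ and $\delta(x)=0$. Moreover, $H_0(Y_1)$ is a nonzero trivial $W_t^{\rm aff}$-module.*

*Proof.* The fiber $\mathrm{pr}^{-1}(t)$ contains regular elements of $\mathcal L^+T$, so $x\in I_\bullet$. The equality of codimensions is clear, and (2.1) then gives $\delta(x)=0$.

Write a reflection in $W_t^{\rm aff}$ as $wsw^{-1}$ with $s\in\widetilde S$. Along the discrete set $Y_{w,\{s\}}$, the reduction of $x$ has central semisimple part. By 1.2.3(a), $s$ acts trivially on $H_0(Y_w)$. By Lemma 3.1.4, $wsw^{-1}$ acts trivially on $H_0(Y_1)$. ∎

**3.2.4. Proof of Theorem A(b).** By Lemma 1.1.4(a), condition (3) says that
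$$\mathcal F_t^!\in D^{\ge r_t-\operatorname{codim}t}\quad\text{for all points }t\in T.\tag{3.4}$$
This holds for local systems, whose costalks lie in degree zero.

Assume (3.4). Then it also holds for both sheaves $\mathcal N$ in (3.3). Coinvariants are right $t$-exact, so $\mathcal S(\mathcal N)\in{}^p\mathcal D^{\le0}$. The Koszul resolution for $\Lambda$ shows that $\mathcal S(\mathcal N)$ is bounded below on each $I_{\le m}$. Finally, Proposition 3.2.2 and (2.1) give
$$\mathcal S(\mathcal N)_x^!\in D^{\ge-2\delta(x)-\operatorname{codim}t}\subseteq D^{\ge-\delta(x)-\operatorname{codim}x}.$$
So $\mathcal S(\mathcal N)$ is perverse. This proves (3)⇒(1) and the assertion about $\widetilde W$. The implication (1)⇒(2) is trivial.

Assume (2), and put $\mathcal N=\bigoplus_ww_!\mathcal F$. Let $t$ be a point with $\mathcal N_t^!\ne0$, and let $-j$ be the lowest degree in which $\mathcal N_t^!$ has cohomology. On $H^{-j}(\mathcal N_t^!)$, translations act trivially and $W(R_t)$ permutes the summands freely. So this space contains a nonzero sign vector.

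Take $x$ as in Lemma 3.2.3. By Proposition 3.2.2, $H^{-r_t-j}(\mathcal S(\mathcal N)_x^!)\ne0$. Condition (2.2) then gives $r_t+j\le\operatorname{codim}t$, which implies (3.4). ∎

### 3.3. Arbitrary character sheaves

**3.3.1. Compatible systems.** For $J\subseteq J'$, put $Q=P_J/P_{J'}^+$ and consider
$$[L_J/L_J]\xleftarrow{\ \nu\ }[Q/Q]\xrightarrow{\ \pi\ }[L_{J'}/L_{J'}].$$
Parabolic induction $\operatorname{Ind}_J^{J'}=\pi_!\nu^!$ has right adjoint $\operatorname{Res}_J^{J'}=\nu_*\pi^!$.

A *compatible system* $F$ consists of moderate perverse sheaves $F_J$ on $[L_J/L_J]$ and of transitive maps $\operatorname{Ind}_J^{J'}F_J\to F_{J'}$, such that the adjoint maps $F_J\to\operatorname{Res}_J^{J'}F_{J'}$ are isomorphisms.

Orient the faces $\sigma_J$. The structure maps, multiplied by incidence numbers, make
$$\mathcal K_p(F)=\bigoplus_{\dim\sigma_J=p}\operatorname{Ind}_JF_J$$
a chain complex. Its terms are perverse by Proposition 3.1.2.

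**Theorem 3.3.2.** *For every compatible system $F$, the complex $\mathcal K_\bullet(F)$ is exact in positive degrees.*

*Proof.* Let $K\in\mathcal D(\mathcal Y)$ be a totalization of the complex. It has a finite filtration with graded pieces $\mathcal K_p(F)[p]$, and ${}^pH^{-p}K=H_p(\mathcal K_\bullet(F))$. By (2.1), it suffices to show that $K_x^!\in D^{\ge-2\delta(x)-r_t}$ for all $x\in I_\bullet$.

The filtration gives a spectral sequence
$$E^1_{p,q}=\bigoplus_{\dim\sigma_J=p}\ \bigoplus_{w\in W_t^{\rm aff}\backslash\widetilde W/W_J}H_q(Y_{w,J},F_J)\ \Longrightarrow\ H^{-p-q}(K_x^!).$$
We show that $E^2_{p,q}=0$ for $p+q>2\delta(x)+r_t$.

*Step 1.* Each row is a direct sum over the cosets of $W^{\rm aff}$ in $\widetilde W$. Fix one coset. For $w$ in this coset, the assignment $wW_J\mapsto w\sigma_J$ is a bijection onto the set of facets of $\mathcal A$.

A closed $H$-alcove $\Delta$ is a strict fundamental domain for $W_t^{\rm aff}$. So our summand is the complex of finite cellular chains on $\Delta$, subdivided into facets of $\mathcal A$, with coefficients
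$$M_q(w\sigma_J)=H_q(Y_{w,J},F_J).$$

*Step 2.* We claim that $M_q(w\sigma_J)\to M_q(w\sigma_{J'})$ is an isomorphism if $J\subseteq J'$ and the two facets lie in the same $H$-facet.

In this case no root of the unipotent radical $R_u(Q)$ is trivial on $w^{-1}(t)$. By 2.2.1(c)(2), the reduction map sends $Y_{w,J}$ into the open locus of $g\in L_J$ for which $1-\operatorname{Ad}g$ is invertible on $\operatorname{Lie}R_u(Q)$.

Over this locus, $\nu$ is an isomorphism. Hence so is the structure map $\nu^!F_J=\nu^!\nu_*\pi^!F_{J'}\to\pi^!F_{J'}$. The claim now follows from 2.2.1(c)(3).

*Step 3.* Filter the complex by the skeleta of the polyhedron $\Delta$. Let $\phi$ be an $H$-facet in $\Delta$ of codimension $c$. Since $\phi$ is convex, Step 2 shows that $M_q$ is constant on it. Denote its value by $M_q(\phi)$.

The corresponding graded piece is $C_\bullet(\bar\phi,\partial\phi)\otimes M_q(\phi)$. The closure $\bar\phi$ is the product of a vector space and a compact convex polytope of dimension $r_t-c$. So this piece has homology only in degree $p=r_t-c$.

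We may compute $M_q(\phi)$ on a facet $w\sigma_J$ which is open in $\phi$, and then $|J|=c$. By (1.2) and (3.1), $M_q(\phi)=0$ for $q>2\delta(x)+c$. Adding the two bounds finishes the proof. ∎

**3.3.3. Cuspidal data.** Fix $J_0$ and an irreducible cuspidal local system on a unipotent class of $L_{J_0}$. Let $A$ be the intermediate extension of its external product with the constant sheaf on $Z(L_{J_0})^\circ$. For $J\supseteq J_0$, put
$$A_J=\operatorname{Ind}_{J_0}^JA,\qquad\mathcal W_J=N_{W_J}(W_{J_0})/W_{J_0}.$$
We use the following results on reductive groups.

(a) The sheaf $A_J$ is perverse and semisimple. The groups $\mathcal W_{J_0\cup\{s\}}$, for $s\in J\smallsetminus J_0$, have order two and generate $\mathcal W_J$ as a Coxeter group. There are isomorphisms $\overline{\mathbb Q}_\ell[\mathcal W_J]\simeq\operatorname{End}(A_J)$, compatible with induction [Lu1, §§8–9, especially Theorem 9.2].

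(b) Let $J'\supseteq J\cup J_0$. By the Mackey formula [MaS, §10.1], $\operatorname{Res}_J^{J'}A_{J'}$ is a direct sum of copies of $A_J$ if $J\supseteq J_0$, and is zero otherwise.

The generators in (a) act on the affine span $\mathcal A_0$ of $\sigma_{J_0}$ as the reflections in the walls of $\sigma_{J_0}$. They generate the relative affine Weyl group $\mathcal W$ (compare [Lu2]). Its fundamental domain is $\bar\sigma_{J_0}$, and the stabilizer of $\sigma_J$ is $\mathcal W_J$. As in 3.1.3, $\mathcal W$ acts on $\operatorname{Ind}_{J_0}A$.

**Corollary 3.3.4.** *For every representation $\tau$ of $\mathcal W$, the derived coinvariants of $\tau\otimes\operatorname{Ind}_{J_0}A$ are perverse.*

*Proof.* For $J_0\subseteq J\subseteq J'$, adjunction gives a map
$$\overline{\mathbb Q}_\ell[\mathcal W_{J'}]\otimes_{\mathcal W_J}A_J\to\operatorname{Res}_J^{J'}A_{J'}.$$
Both sides are sums of copies of $A_J$, and by (a) the map becomes bijective after applying $\operatorname{Hom}(A_J,-)$. So it is an isomorphism.

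Put $F_J=(\tau\otimes A_J)_{\mathcal W_J}$ for $J\supseteq J_0$, and $F_J=0$ otherwise. These sheaves are moderate by 1.2.2, and they form a compatible system.

The cellular chain complex of $\mathcal A_0$ is a finite projective resolution of the trivial $\mathcal W$-module. Its tensor product over $\mathcal W$ with $\tau\otimes\operatorname{Ind}_{J_0}A$ is $\mathcal K_\bullet(F)$. Now apply Theorem 3.3.2. ∎

This completes the proof of Theorem B.

### 3.4. The intermediate extension

A perverse sheaf is the *intermediate extension* of its restriction to $\mathcal Y_{\le0}$ if none of its nonzero subobjects or quotients vanishes on $\mathcal Y_{\le0}$.

**Theorem 3.4.1.** *Let $\mathcal V$ be a $\widetilde W$-equivariant local system on $T$, possibly of infinite rank, and put $K=\mathcal S(\omega_T\otimes\mathcal V)$. Consider the condition*

> $(*)$ *for all $\alpha\in R$ and $t\in\ker\alpha$, the fiber $\mathcal V_t$ has no nonzero sign vector for $W_\alpha^{\rm aff}$.*

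*If $K$ is the intermediate extension of its restriction to $\mathcal Y_{\le0}$, then $(*)$ holds. The converse is true if no root has zero differential.*

The representation $\mathcal V_t$ is locally constant along $\ker\alpha$. So it does not matter whether $(*)$ is imposed on $k$-points or on all points.

We need one more lemma. The use of localization to describe the Springer action follows [GKM, §14].

**Lemma 3.4.2.** *Let $x\in\mathcal L^+T$ be regular, and put $\delta=\delta(x)$. No infinite subgroup of $W^{\rm aff}$ stabilizes a nonzero finite-dimensional subspace of $H_{2\delta}(\mathrm{Fl}_x)$.*

*Proof.* The torus $T$ acts on $\mathrm{Fl}_x$, with fixed points $wI$, $w\in\widetilde W$. Let $\mathbb F$ be the fraction field of $H_T^*(\mathrm{pt})$. Localization in equivariant homology gives a map
$$H_{2\delta}(\mathrm{Fl}_x)=H_{2\delta}^T(\mathrm{Fl}_x)\longrightarrow\bigoplus_{w\in\widetilde W}\mathbb F\cdot[w].\tag{3.5}$$

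Each $s\in\widetilde S$ acts $H_T^*(\mathrm{pt})$-linearly on equivariant homology, since its action comes from an endomorphism of a $T$-equivariant complex on $\mathrm{Fl}_{\{s\},x}$. Restricting to the fiber over $wP_{\{s\}}$ and using 1.2.3(a),(b), we get $s[w]=[ws]$.

An infinite group of right translations preserves no nonempty finite subset of $\widetilde W$. So it suffices to show that (3.5) is injective.

Let $N$ be the unipotent radical of $B$, and put $S_w=\mathcal LN\cdot wI/I$. The map $n\mapsto x^{-1}n^{-1}xn$ is an automorphism of the ind-scheme $\mathcal LN$. The preimage under it of $\mathcal LN\cap wIw^{-1}$ is therefore irreducible, and it surjects onto $\mathrm{Fl}_x\cap S_w$. Hence $\mathrm{Fl}_x\cap S_w$ is irreducible. Each $\delta$-dimensional component $C$ is thus the closure of $\mathrm{Fl}_x\cap S_{w(C)}$, and the elements $w(C)$ are distinct.

Given a nonzero combination of components, choose one, $C$, for which $w(C)$ is maximal in the closure order of the $S_w$. The point $w(C)I$ lies on none of the others. It is an attractive fixed point of $C$, so its equivariant multiplicity is nonzero [Br, §4.4]. This proves injectivity. ∎

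*Proof of Theorem 3.4.1.* The object $K$ is perverse by the argument of 3.2.4.

*Step 1: quotients.* Let $K_1$ be a perverse sheaf vanishing on $\mathcal Y_{\le0}$, and let $\mathcal E$ be a local system of finite rank on $T$. Consider a stratum $Z$ as in (2.3), of codimension $b$ and outside $I_{\le0}$.

The $*$-restriction of $\mathrm{pr}^!(\omega_T\otimes\mathcal E)$ to $Z$ lies in ${}^p\mathcal D^{\le-2b}$, while $K_1|_Z\in{}^p\mathcal D^{\ge-b-\delta_Z}$. By (2.1), $\delta_Z<b$. As in Step 3 of Proposition 3.1.2, we get $\operatorname{Hom}(\mathcal S_{\omega_T\otimes\mathcal E},K_1)=0$.

Since $K$ is a quotient of a filtered colimit of such sheaves, it has no nonzero quotient vanishing on $\mathcal Y_{\le0}$.

*Step 2: a criterion for subobjects.* Let $j:\mathcal Y_{\le0}\to\mathcal Y$ be the inclusion, and let $K'$ be the fiber of $K\to j_*j^!K$. By (2.3), both $K'$ and $j_*j^!K$ lie in ${}^p\mathcal D^{\ge0}$. Thus ${}^pH^0K'$ is a subobject of $K$, and it contains every subobject vanishing on $\mathcal Y_{\le0}$.

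It vanishes there itself. Indeed, put $K''={}^p\tau^{>0}K'$. Then $j_*j^!K''\in{}^p\mathcal D^{>0}$, so
$$\operatorname{Hom}(K'',j_*j^!K'')=\operatorname{Hom}(K',j_*j^!K'')=0,$$
and $j^!K''=0$.

So $K$ fails to be the intermediate extension exactly when $K'\notin{}^p\mathcal D^{\ge1}$. By (2.1), (2.2) and Proposition 3.2.2, this happens if and only if some point $x\in I_\bullet$, with $t=\mathrm{pr}(x)$ and $\delta=\delta(x)$, satisfies both of the following conditions:

- (i) $r_t>0$ and $\operatorname{codim}x=\delta+r_t$;
- (ii) $\mathcal V_t\otimes H_{2\delta}(Y_1)$ has a nonzero sign vector for $W_t^{\rm aff}$.

*Step 3: necessity.* Suppose that $(*)$ fails on a component of $\ker\alpha$, and let $t$ be its generic point. Then $R_t=\{\pm\alpha\}$. The point $x$ of Lemma 3.2.3 satisfies (i) and (ii).

*Step 4: sufficiency.* Assume $(*)$, and suppose that $x$ satisfies (i) and (ii). The sign vector in (ii) gives a nonzero finite-dimensional $W_t^{\rm aff}$-submodule $U\subseteq H_{2\delta}(Y_1)$, together with an embedding $U^*\otimes\operatorname{sgn}\hookrightarrow\mathcal V_t$.

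Apply Lemma 1.3.1(b) to $U^*\otimes\operatorname{sgn}$. We obtain a point $y\in\mathcal A$ at which all roots of $R_t$ take integer values, and a nonzero sign vector $v\in U$ for the stabilizer $\Gamma_y$ of $y$ in $W_t^{\rm aff}$.

Write $y\in w\sigma_J$ with $w\in W^{\rm aff}$, so that $\Gamma_y=W_t^{\rm aff}\cap wW_Jw^{-1}$. By Lemma 3.1.4, the element
$$\sum_{u\in W_J}\operatorname{sgn}(u)\,uw^{-1}v$$
lies in the homology of the preimage of $Y_{w,J}$. Its component in $H_{2\delta}(Y_w)$ is $|\Gamma_y|\,w^{-1}v$. So it is a nonzero sign vector for $W_J$.

Let $Y^{\rm ss}\subseteq Y_{w,J}$ be the locus where the reduction of $x$ is semisimple. It is closed by 2.2.1(c)(2). By 1.2.3(c), the sign summand of the Springer sheaf vanishes on its complement. Hence the preimage of $Y^{\rm ss}$ in $\mathrm{Fl}_x$ has nonzero homology in degree $2\delta$. It therefore contains an irreducible subvariety $C$ of dimension $\delta$.

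We have $C\subseteq Y_{wu}$ for some $u\in W_J$. Apply Lemma 2.1.3 to $C$. The resulting element $x'$ has semisimple image in $L_J$, and $t'=\mathrm{pr}(x')=(wu)^{-1}(t)$. The roots in $R_{t'}$ take integer values at $(wu)^{-1}y\in\sigma_J$, so they are roots of $L_J$.

By Lemma 2.2.2, $x$ is conjugate into $\mathcal L^+T$. Since $W_t^{\rm aff}$ is infinite, the existence of $U$ contradicts Lemma 3.4.2. ∎

**3.4.3. Proof of Theorem C.** Part (b) is Theorem 3.4.1 for $\mathcal V=\tau\otimes\mathcal E$.

For (a), take $\mathcal V=\bigoplus_ww_!(\tau\otimes\mathcal E)$. For $t\in\ker\alpha$, the reflection $s_\alpha$ permutes the summands of $\mathcal V_t$ freely. So $\mathcal V_t$ has a nonzero sign vector for $W_\alpha^{\rm aff}$ if and only if it has a nonzero vector fixed by $\alpha^\vee$. This happens exactly when some $w^{-1}\alpha^\vee$ fixes a nonzero vector of $\tau$.

For (c), the map $[I_{\le0}/I]\to(\mathcal Y_{\le0})_{\rm red}$ is a $\widetilde W$-torsor [BKV2, 2.3.7]. So the restriction of $\mathcal S_{\mathcal E,\tau}$ to $\mathcal Y_{\le0}$ is the descent of $\tau\otimes\mathrm{pr}^!(\omega_T\otimes\mathcal E)$. The second factor is a simple perverse sheaf, so subobjects of this restriction correspond to subrepresentations of $\tau$. Finally, a perverse sheaf with nonzero restriction to $\mathcal Y_{\le0}$ is simple exactly when it is the intermediate extension of a simple one. ∎

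**3.4.4. Example.** The assumption on differentials cannot be dropped from Theorem C(b). Let $G=SL_2$ and $\operatorname{char}k=2$. Let $x=1+\varpi X$ be the generic point of the first congruence subgroup. Then $\operatorname{codim}x=2$ and $r_t=1$.

The reduction of $X$ has trace zero, hence a double eigenvalue $a$. By genericity, the characteristic polynomial of $X-a$ is Eisenstein. So $x$ has trivial reduction at exactly two vertices of the tree, and these are adjacent. At every other fixed vertex its reduction is regular unipotent and fixes a single edge.

Thus $\mathrm{Fl}_x$ is a union of two lines $C_0$ and $C_1$, with $s_i[C_i]=-[C_i]$. In particular, $\delta(x)=1$, and $U=H_2(\mathrm{Fl}_x)$ has zero coinvariants.

Take $\tau=U^*\otimes\operatorname{sgn}$ and $\mathcal E$ trivial. Then $\tau$ has no nonzero sign vector, so the criterion of Theorem C(b) holds. However, $x$ satisfies (i) and (ii) of Step 2, the sign vector being the identity endomorphism of $U$. Hence $\mathcal S_{\mathcal E,\tau}$ is not an intermediate extension.

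## References

[BKV1] A. Bouthier, D. Kazhdan, Y. Varshavsky, *Perverse sheaves on infinite-dimensional stacks, and affine Springer theory*, Adv. Math. 408 (2022).

[BKV2] A. Bouthier, D. Kazhdan, Y. Varshavsky, *Perversity of coinvariants of affine Springer sheaves*, arXiv:2506.19390.

[Br] M. Brion, *Equivariant Chow groups for torus actions*, Transform. Groups 2 (1997).

[BV] R. Bezrukavnikov, Y. Varshavsky, *Affine Springer fibers and depth zero L-packets*, arXiv:2104.13123.

[FKV] M. Finkelberg, D. Kazhdan, Y. Varshavsky, *Lusztig conjectures on S-cells in affine Weyl groups*, arXiv:2006.00451.

[GKM] M. Goresky, R. Kottwitz, R. MacPherson, *Homology of affine Springer fibers in the unramified case*, Duke Math. J. 121 (2004).

[HHZ] X. He, A. Heleodoro, X. Zhu, *Tame character sheaves and Newton stratification on loop groups*, arXiv:2612.31927.

[Hum] J. E. Humphreys, *Conjugacy classes in semisimple algebraic groups*, Amer. Math. Soc., 1995.

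[KL] D. Kazhdan, G. Lusztig, *Fixed point varieties on affine flag manifolds*, Israel J. Math. 62 (1988).

[Li] P. Li, *Derived categories of character sheaves*, arXiv:1803.04289.

[LNY] P. Li, D. Nadler, Z. Yun, *Functions on the commuting stack via Langlands duality*, arXiv:2301.02618.

[Lu1] G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984).

[Lu2] G. Lusztig, *Classification of unipotent representations of simple p-adic groups*, Int. Math. Res. Not. (1995).

[Lu3] G. Lusztig, *Affine Weyl groups and conjugacy classes in Weyl groups*, Transform. Groups 1 (1996).

[Lur] J. Lurie, *Higher Algebra*, 2017.

[MaS] J. G. M. Mars, T. A. Springer, *Character sheaves*, Astérisque 173–174 (1989).

[MeS] R. Meyer, M. Solleveld, *Characters and growth of admissible representations of reductive p-adic groups*, J. Inst. Math. Jussieu 11 (2012).

[NV] N. Nissan, Y. Varshavsky, *Witt affine Springer theory*, arXiv:2601.09798.

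[SS] P. Schneider, U. Stuhler, *Representation theory and sheaves on the Bruhat–Tits building*, Publ. Math. IHÉS 85 (1997).

[St] R. Steinberg, *On the desingularization of the unipotent variety*, Invent. Math. 36 (1976).

[Yun] Z. Yun, *The spherical part of the local and global Springer actions*, Math. Ann. 359 (2014).
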